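# Paramagnetic Limit Beyond the Linearized Gap Equation and the Spin Susceptibility in Organic Superconductors (TMTSF)₂X

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in weak-coupling mean-field theory, no superconducting state can lie below the normal state unless the normal state is linearly unstable when $T_c$ is replaced by $CT_c$, where $C=e^{\pi/2-1}\simeq1.77$. The result covers order parameters of any amplitude, spatial structure and spin structure, and hence first-order transitions. It holds for any Fermi surface, includes the orbital effects, and would be false for any $C<\sqrt2$. For (TMTSF)₂PF₆ in a field along $\mathbf b'$, it limits all singlet states with a gap of constant modulus on the Fermi surface to 3.18 times the Clogston field, whatever the interlayer hopping. With the band parameters of Lebed, Machida and Ozaki, the limit is 5.8 T. For a triplet state we obtain an inequality between the critical field and the spin susceptibility.

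---

The quasi-one-dimensional (Q1D) conductor (TMTSF)₂PF₆ remains superconducting at about 6 T for $\mathbf H\parallel\mathbf b'$ [1]. At optimal pressure the resistive onset persists to 9 T [2], which is more than four times the Clogston field $H_P$ [3]. Lebed, Machida and Ozaki [4] solved the linearized gap equation numerically and found a limit of 1.3–1.4 T for the singlet Larkin–Ovchinnikov–Fulde–Ferrell (LOFF) phase [5]. They inferred triplet pairing with a spin susceptibility $\chi_{b'}$ equal to its metallic value $\chi_0$. Later NMR data on (TMTSF)₂ClO₄ [6] favored singlet pairing at low fields, and singlet explanations of the high critical fields were proposed [7].

These calculations locate the instability of the normal state, which bounds the critical field from *below*. To rule out a type of pairing, one needs a bound from *above*. The two fields can differ: first-order transitions occur into the uniform singlet state [3,8], into three-dimensional LOFF states [9], and in triplet superconductors [10].

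Upper bounds by linear operators were found by Freiji, Hainzl and Seiringer [11] for translation-invariant states in a Zeeman field. Roos [12], using a relative entropy inequality [13], found one for nonuniform states without spin splitting. At $T=0$ her criterion gives a pair of levels $e_i,e_j$ the weight $1/(|e_i|+|e_j|)$. Carried over to our problem, it would yield $C=e$. Below we find the optimal pair weight.

This paper has three aims:

1) To prove that the full free energy $\delta\Omega$, measured from the normal state, and its second-order part $\delta\Omega_2$ satisfy

$$\delta\Omega[\Delta]\ \ge\ \delta\Omega_2[\Delta]-\|\Delta\|^2\ln C,\qquad C=e^{\pi/2-1}\simeq1.7697,\tag{1}$$

for every pair field $\Delta$. Here $\|\Delta\|^2$ is the mean square gap times the density of states per spin of the sample.

2) To derive from Eq. (1) paramagnetic limits along $\mathbf b'$ that hold for arbitrary three-dimensional textures and either order of the transition.

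3) To determine what a high critical field implies about $\chi_{b'}$.

[As in Ref. 4, we use mean-field theory with a uniform internal field and fixed normal-state parameters; $\hbar=k_B=1$, $h=\mu_BH$.]

Let $e_i$ be the levels of an arbitrary one-electron Hamiltonian, measured from the chemical potential. The index $i$ includes spin, and the Hamiltonian includes the Zeeman term and the vector potential. We keep finitely many levels and take the bulk limit afterwards. Then

$$\delta\Omega=E_{\rm int}[\Delta]+\tfrac12\left[\Omega_T(\mathcal H)-\Omega_T(\mathcal H_N)\right],\qquad \mathcal H=\begin{pmatrix}e&\Delta\\ \Delta^\dagger&-e\end{pmatrix}.\tag{2}$$

Here $\Omega_T(\mathcal H)=-T\,{\rm tr}\ln(1+e^{-\mathcal H/T})$, $\mathcal H_N$ is $\mathcal H$ at $\Delta=0$, and $E_{\rm int}$ is the quadratic form set by the attraction.

We begin at $T=0$, where $\Omega_0$ is the sum of the negative eigenvalues. Let $\mathcal H_N$ be any real diagonal matrix, with entries $E_a$ divided into two blocks I and II. Let the Hermitian matrix $V$ connect only different blocks. We claim that

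$$\Omega_0(\mathcal H_N+V)-\Omega_0(\mathcal H_N)\ \ge\ -\sum_{a\in{\rm I},\,b\in{\rm II}}\frac{|V_{ab}|^2}{w_{ab}},\tag{3}$$

$$w_{ab}=\begin{cases}|E_a|+|E_b|,&E_aE_b<0,\\[2pt] \big(\sqrt{|E_a|}+\sqrt{|E_b|}\big)^2,&E_aE_b>0.\end{cases}\tag{4}$$

By continuity we may assume that all $E_a\ne0$. Let $\Gamma$ and $\Gamma_N$ project on the negative eigenvalues of $\mathcal H_N+V$ and $\mathcal H_N$, and put $Q=\Gamma-\Gamma_N$. Since ${\rm tr}\,V\Gamma_N=0$, the left side of Eq. (3) equals ${\rm tr}\,\mathcal H_NQ+{\rm tr}\,VQ$. From $\Gamma^2=\Gamma$ we have $(Q^2)_{aa}={\rm sgn}(E_a)\,Q_{aa}$. This gives the known identity [14]

$${\rm tr}\,\mathcal H_NQ=\tfrac12\sum_{a,a'}\big(|E_a|+|E_{a'}|\big)\,|Q_{aa'}|^2 .\tag{5}$$

The new step uses the signs of $Q$. Its restriction $Q_+$ to the levels with $E_a>0$ is a restriction of $\Gamma$, so $Q_+\ge0$. Its restriction $Q_-$ to the other levels is a restriction of $\Gamma-1$, so $Q_-\le0$. Let $S$ be diagonal, with $S_a=\sqrt{|E_a|}$ in block I and $S_a=-\sqrt{|E_a|}$ in block II. Then

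$$\sum_{E_aE_{a'}>0}S_aS_{a'}|Q_{aa'}|^2=\sum_\pm{\rm tr}\left(|Q_\pm|^{1/2}S\,|Q_\pm|^{1/2}\right)^2\ge0 .\tag{6}$$

Subtract the left side of Eq. (6) from the right side of Eq. (5). Terms with both indices in one block keep nonnegative coefficients and may be dropped. Each pair $a\in{\rm I}$, $b\in{\rm II}$ occurs twice and acquires the total coefficient $w_{ab}$. The left side of Eq. (3) is therefore at least

$$\sum_{a\in{\rm I},\,b\in{\rm II}}\left[w_{ab}|Q_{ab}|^2+2\,{\rm Re}\,(V_{ab}Q_{ba})\right].$$

Completing the squares proves Eq. (3).

No $w_{ab}$ can be increased. For $E_aE_b<0$, the weight is that of second-order perturbation theory. For $E_aE_b>0$, a two-level system with $|V_{ab}|^2=\sqrt{E_aE_b}\,w_{ab}$ gives equality, both sides being $-\sqrt{E_aE_b}$.

To pass to finite temperature we use the thermal average [15]

$$\Omega_T(\mathcal H)=\int du\,\nu(u)\,\Omega_0(\mathcal H-u),\qquad \nu(u)=\frac1{4T\cosh^2(u/2T)},\tag{7}$$

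which holds eigenvalue by eigenvalue. For a pair $(i,j)$, put $\xi=(e_i+e_j)/2$, $\epsilon=(e_i-e_j)/2$ and $y=\epsilon-u$. The corresponding diagonal entries of $\mathcal H_N-u$ are $y\pm\xi$.

For $|\xi|>|y|$, Eq. (4) gives $1/w=1/(2|\xi|)$. The thermal average of this part is the Cooper kernel

$$\frac{\tanh[(\xi+\epsilon)/2T]+\tanh[(\xi-\epsilon)/2T]}{4\xi},$$

so it reproduces $\delta\Omega_2$. The remaining pairs are Pauli blocked, and for them $1/w$ equals

$$R(\xi,y)=\frac1{2\big(|y|+\sqrt{y^2-\xi^2}\big)},\qquad|\xi|<|y|.\tag{8}$$

Setting $R=0$ elsewhere, we obtain, with no approximation beyond Eq. (2),

$$\delta\Omega\ge\delta\Omega_2-\tfrac12\sum_{ij}|\Delta_{ij}|^2\int du\,\nu(u)\,R(\xi_{ij},\epsilon_{ij}-u).\tag{9}$$

Both terms on the right are quadratic in $\Delta$, so the weak-coupling approximation is needed only in its usual linearized form [16]. It states that the spectral density

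$$J=\tfrac12\sum_{ij}|\Delta_{ij}|^2\,\delta(\xi-\xi_{ij})\,\delta(\epsilon-\epsilon_{ij})$$

does not depend on $\xi$ near the Fermi level. Its norm is $\int J(\epsilon)\,d\epsilon=\|\Delta\|^2$. The substitution $\xi=|y|\sin t$ gives, for every $y\neq0$,

$$\int R(\xi,y)\,d\xi=\int_0^{\pi/2}\frac{\cos t\,dt}{1+\cos t}=\frac\pi2-1 .\tag{10}$$

Equations (9) and (10) prove Eq. (1).

For a single pairing channel, $\delta\Omega_2=\|\Delta\|^2[\ln(T/T_c)+\overline{D(\epsilon)}]$, where the bar is the average with weight $J$. With $\Delta_0=1.764\,T_c$,

$$D(\epsilon)={\rm Re}\,\psi\Big(\frac12+\frac{i\epsilon}{2\pi T}\Big)-\psi\Big(\frac12\Big)=\ln\frac{T_c}T+\int du\,\nu(u)\ln\frac{2|\epsilon-u|}{\Delta_0}.\tag{11}$$

Thus every state with $\Delta\neq0$ and $\delta\Omega\le0$ obeys

$$\overline{D(\epsilon)}\le\ln(CT_c/T).\tag{12}$$

This is the linear instability condition with $T_c\to CT_c$. With several attractive channels, Eq. (1) multiplies each of their transition temperatures by $C$. If the orbital effects are negligible, the linear problem depends only on $T/T_c$ and $H/T_c$. The superconducting region then contains the unstable region of the $(T,H)$ plane and is contained in its dilation by $C$.

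The constant cannot be much smaller. For the uniform isotropic singlet state at $T=0$,

$$\frac{\delta\Omega_2}{\|\Delta\|^2}=\ln\frac{2h}{\Delta_0},\qquad \frac{\delta\Omega}{\|\Delta\|^2}=\ln\frac{\Delta}{\Delta_0}-\frac12+\frac{h^2}{\Delta^2}\quad(\Delta\ge h).$$

At $\Delta=\sqrt2\,h$ these differ by $\ln\sqrt2$. Hence Eq. (1) fails for any $C<\sqrt2$.

We now turn to (TMTSF)₂X with $\mathbf H\parallel\mathbf b'$. The two sheets of the Fermi surface have the spectrum

$$e^\pm(\mathbf p)=\pm v_F(p_a\mp p_F)-2t_b\cos\varphi-2t_c\cos\theta,\tag{13}$$

where $\varphi=p_bb'$ and $\theta=p_cc^*$. Following Refs. 4 and 17, we keep the variation of $v_F$ over the Fermi surface only in the Zeeman term, $h\to h(1+\alpha\cos\varphi)$, with $\alpha=\sqrt2\,t_b/t_a=0.17$. In this model $J$ is exactly independent of $\xi$. Indeed, multiplying the wave functions on the two sheets by $e^{\pm i\xi x/v_F}$ shifts every level by $\xi$ and leaves the pair field unchanged.

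Consider a singlet order parameter $f(\varphi)\Delta(\mathbf r)$, with $\langle|f|^2\rangle_\varphi=1$ and arbitrary $\Delta(\mathbf r)$. Different transverse pair momenta do not mix in $\delta\Omega_2$. The momentum along $\mathbf c^*$ only shifts the origin of $x$, and that along $\mathbf b'$ adds a term $\beta\sin\varphi$ to $\epsilon/h$. Acting on functions of $x$, the energy mismatch is

$$\epsilon/h=G_\theta^\dagger\left[P\pm(1+\alpha\cos\varphi)+\beta\sin\varphi\right]G_\theta ,\tag{14}$$

$$P=-\frac{iv_F}{2h}\frac{d}{dx},\qquad G_\theta=\exp\Big(i\lambda\sin\theta\cos\frac{\omega_cx}{v_F}\Big).$$

Here $\omega_c=ev_FHc^*/c$, $\lambda=4t_c/\omega_c$, and the two signs have equal weight. For $|f|=1$ and $\beta=0$, the averages over $\varphi$ and $\theta$ give the two Bessel functions in Eq. (8) of Ref. 4.

The thermal shift of $P$ by $u/h$ in Eq. (11) is a gauge transformation that commutes with $G_\theta$. Therefore, at every temperature,

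$$\overline{D(\epsilon)}\ge\ln\frac{T_c}T+\ln\frac{2h}{\Delta_0}-\Lambda .\tag{15}$$

Here $\Lambda$ is the top of the spectrum of $\langle G_\theta^\dagger W(P)G_\theta\rangle_\theta$, maximized over $\beta$, and

$$W(P)=-\tfrac12\sum_\pm\big\langle|f|^2\ln|P\pm(1+\alpha\cos\varphi)+\beta\sin\varphi|\big\rangle_\varphi .$$

Combining Eqs. (12) and (15), and using $H_P=\Delta_0/(\sqrt2\mu_B)$, we find

$$H\le Ce^{\Lambda}H_P/\sqrt2 .\tag{16}$$

Since $G_\theta$ is unitary, $\Lambda\le\max W$ for any $t_c$ and $v_F$. Take $|f|^2=1+\eta\cos2\varphi$. The case $\eta=0$ is a gap of constant modulus, and $\eta=\pm1$ gives the nodal gaps $\cos\varphi$ and $\sin\varphi$. Put $\tilde\alpha=\sqrt{\alpha^2+\beta^2}\ge\alpha$. The mean of $\ln|y+\tilde\alpha\cos\varphi|$ over $\varphi$ is

$$L(y)=\begin{cases}\ln(\tilde\alpha/2),&|y|\le\tilde\alpha,\\ \ln\big[\big(|y|+\sqrt{y^2-\tilde\alpha^2}\big)/2\big],&|y|>\tilde\alpha,\end{cases}$$

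and its second Fourier harmonic has amplitude at most $\rho^2$, where $\rho=(\tilde\alpha/2)e^{-L}$. Hence

$$W(P)\le F(P-1)+F(P+1),\qquad F=-L/2+|\eta|\rho^2/4,$$

with equality at $\eta=0$.

The function $F$ is constant for $|y|\le\tilde\alpha$, and convex and decreasing in $|y|$ beyond. For $\tilde\alpha\ge1$ this gives $W\le\ln2+|\eta|/2$. For $\tilde\alpha=1-r^2<1$, the sum increases with $|P|$ up to $1-\tilde\alpha$ and then decreases, so that

$$W\le-\frac12\ln\frac{(1-r)(1+r)^3}4+\frac{|\eta|}4\left[1+\Big(\frac{1-r}{1+r}\Big)^2\right].\tag{17}$$

The right side is convex in $r$, so it is largest at $r=0$ or $r=\sqrt{1-\alpha}$. We obtain $\Lambda\le0.9315$ for $\eta=0$ and $\Lambda\le1.1932$ for $|\eta|=1$. The resulting limits are the first two rows of Table I. In particular, the onset above $4H_P$ [2] exceeds the limit for every singlet state with $|f|=1$.

To treat the 6 T data [1] we must use the orbital effect. We take $|f|=1$ and the parameters of Ref. 4: $T_c=1.14$ K, $t_c=3$ K, $v_F=10^7$ cm/s and $c^*=13.6$ Å. Then $\kappa=\omega_c/2h\simeq1.175$ and $\lambda\simeq7.60\ {\rm T}/H$. By Table I, only the range $5.78\le H\le6.73$ T remains to be excluded. There $1.13\le\lambda\le1.32$, to the quoted accuracy, and we show that $\Lambda<0.78$.

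For $\tilde\alpha\ge0.3$, Eq. (17) already gives $W<0.70$. For $0.17\le\tilde\alpha\le0.3$ we bound $L$ from below by its value at $\tilde\alpha=0.17$ on the plateau and at $\tilde\alpha=0.3$ outside it. This gives

$$W(\kappa-1)<0.05,\quad W(\kappa/2)<0.31,\quad W(1)<0.89,\quad W(2\kappa-1)<0.31,\quad W(\kappa+1)<0.$$

The operator $G_\theta$ couples only the momenta $P_0+n\kappa$. Since $W$ is even, we may take $0\le P_0\le\kappa/2$. Its monotonicity on either side of the maximum leaves two cases:

- For $P_0\le\kappa-1$, we have $W\le0.05+0.84\,\Pi_2$, where $\Pi_2$ projects on $n=\pm1$.
- For $P_0>\kappa-1$, we have $W\le0.31+0.622\,\Pi_1$, where $\Pi_1$ projects on $n=-1$.

Write $G_\theta=\cos\Theta+i\sin\Theta$. The average over $\theta$ removes the cross terms in $G_\theta^\dagger\Pi G_\theta$. The two remaining terms act on odd and even $n$, respectively. Hence $\|\langle G_\theta^\dagger\Pi G_\theta\rangle\|$ is at most the larger of $\langle\|\Pi\cos^2\!\Theta\,\Pi\|\rangle$ and $\langle\|\Pi\sin^2\!\Theta\,\Pi\|\rangle$.

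The matrix elements of $\cos2\Theta$ are $J_0(2\lambda\sin\theta)$ on the diagonal and $-J_2(2\lambda\sin\theta)$ between $n=\pm1$. In our range $J_2\ge0$, and $\langle J_{2m}(2\lambda\sin\theta)\rangle_\theta=J_m^2(\lambda)$. Therefore

$$\|\langle G_\theta^\dagger\Pi_1G_\theta\rangle\|\le\frac{1+J_0^2(\lambda)}2<0.75,\qquad \|\langle G_\theta^\dagger\Pi_2G_\theta\rangle\|\le\frac{1+J_0^2(\lambda)+J_1^2(\lambda)}2<0.865 .\tag{18}$$

[Both expressions decrease with $\lambda$ in this range, and $J_0(1.13)\simeq0.705$, $J_1(1.13)\simeq0.480$.] In both cases $\Lambda<0.777$, which contradicts Eq. (16) throughout the range. Thus the singlet state considered in Ref. 4 is excluded at 6 T even if first-order transitions and three-dimensional textures are allowed.

Next consider a triplet order parameter whose $\mathbf d$-vector is pinned along a real unit vector $\mathbf n$. Its susceptibility along the field at $T=0$ is $\chi=(1-s)\chi_0$, where $s=(\mathbf n\cdot\mathbf H)^2/H^2$ [4]. For any spin-independent band structure, let $\epsilon_0$ be the orbital part of $\epsilon$. Equal-spin pairs have weight $1-s$, so $\overline D$ is the average of

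$$K_s(\epsilon_0)=(1-s)D(\epsilon_0)+\frac s2\left[D(\epsilon_0+h)+D(\epsilon_0-h)\right].\tag{19}$$

Now $D(\epsilon)=\sum_{n\ge0}(2\pi T/\omega_n)\,g(\epsilon/\omega_n)$, where $\omega_n=\pi T(2n+1)$ and $g(y)=y^2/(1+y^2)$. Direct expansion gives

$$g(y-z)+g(y)+g(y+z)-2g(z)=\frac{y^2\left[z^2(y^2-z^2)^2+3z^2+3(1+y^2-z^2)^2\right]}{(1+y^2)(1+z^2)[1+(y-z)^2][1+(y+z)^2]}\ge0 .$$

Consequently $K_{2/3}\ge\frac23D(h)$. Since $K_s$ is linear in $s$ and $K_0\ge0$, Eq. (12) yields

$$s\,D(h)\le\ln(CT_c/T),\qquad s\le2/3 .\tag{20}$$

With $C=1$, this is the instability condition of the uniform state without orbital effects. So, on any Fermi surface, neither a LOFF modulation nor an orbital effect can raise the instability field above that value when $\chi\ge\chi_0/3$. (Suppression of the LOFF instability for a tilted $\mathbf d$-vector was observed in Ref. 10.)

For $s\ge2/3$ we write $K_s=3(1-s)K_{2/3}+(3s-2)K_1$. The term $K_1$ coincides with the singlet kernel, so in the Q1D model Eq. (15) applies to it:

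$$2(1-s)D(h)+(3s-2)\left[\ln\frac{2hT_c}{\Delta_0T}-\Lambda\right]\le\ln\frac{CT_c}T .\tag{21}$$

As an example, take $|f|=1$, $H=4H_P$ and $T=T_c/60$, the lowest temperature reached in Ref. 2. Then $D(h)\simeq5.83$, and Eq. (21) requires $\chi_{b'}>0.07\chi_0$. Conversely, for $t_c\to0$ the normal state at this point is unstable whenever $sD(h)<\ln(T_c/T)$, which includes $\chi_{b'}=0.3\chi_0$. Without input on the orbital effect, such a critical field therefore proves that $\chi_{b'}$ is nonzero, but not that it equals $\chi_0$. By Eqs. (20) and (21), that equality would follow from a transition temperature that stays finite as $H\to\infty$.

In summary, Eq. (1) turns any linearized calculation of the critical field into a bound on superconducting states of all amplitudes, at the cost of the factor 1.77 in $T_c$. For (TMTSF)₂PF₆ it proves, within the model of Ref. 4, that the observed fields are too high for a singlet gap of constant modulus. It does not exclude a nodal singlet gap, whose limit is $4.13H_P$.

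We close with the limits of these results. The pair weight in Eq. (4) is optimal, but we have not determined the best constant in Eq. (1), which lies between $1.414$ and $1.770$. The numbers in Table I assume one attractive channel. An additional triplet attraction can raise the instability field, and Eq. (1) must then be applied to the coupled linear problem. Finally, the bounds concern equilibrium in a homogeneous metal, whereas a resistive onset near the spin-density-wave boundary [2] may reflect an inhomogeneous sample.

**TABLE I.** Upper limits on singlet superconductivity for $\mathbf H\parallel\mathbf b'$ and $\alpha=0.17$, valid at all temperatures and for either order of the transition. The last column is for $T_c=1.14$ K.

| Form factor | Band parameters | $H/H_P$ | $H$ (T) |
|---|---|---|---|
| constant modulus | any $t_c$, $v_F$ | 3.18 | 6.73 |
| $\cos\varphi$ or $\sin\varphi$ | any $t_c$, $v_F$ | 4.13 | 8.74 |
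| constant modulus | those of Ref. 4 | 2.73 | 5.78 |
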